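# Colouring probe $P_5$-free graphs with any fixed number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulusma, Rauch and van Leeuwen proved that 3-Colouring is polynomial-time solvable on probe $P_5$-free graphs when the probes are given, and asked about $k\ge4$ colours. We prove that $k$-Colouring is polynomial-time solvable on probe $P_5$-free graphs for every fixed $k$, even when the probes are not given. We also classify $k$-Colouring on probe $H$-free graphs for every graph $H$ and every $k\ge7$.

## 1. Introduction

A graph $G$ is *probe $H$-free* if its vertices split into a set $P$ of *probes* and an independent set $Q$ of *non-probes*, so that adding some edges inside $Q$ gives a graph $\Gamma$ with no induced $H$. We call $\Gamma$ a *completion*. In the *partitioned* problem, $P$ and $Q$ are part of the input.

### Previous results

For every fixed $k$, $k$-Colouring is polynomial-time solvable on $P_5$-free graphs [2] and on $(P_5+sP_1)$-free graphs [3]. For probe graphs, the best results I know of are those of Paulusma, Rauch and van Leeuwen [1]:

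- 3-Colouring is polynomial-time solvable on partitioned probe $P_5$-free graphs (their main theorem) and on partitioned probe $(P_3+sP_1)$-free graphs.
- 3-Colouring is NP-complete on partitioned probe $(P_6,2P_3,3P_2)$-free graphs.
- $k$-Colouring is polynomial-time solvable on probe $P_4$-free graphs and on probe $(P_2+sP_1)$-free graphs.

For probe $P_5$-free graphs they leave $k\ge4$ open, even in the subclass of partitioned probe $2P_2$-free graphs. Without the partition, $k=3$ is also left open.

### New results

**Theorem 1.** For every fixed $k$, $k$-Colouring is polynomial-time solvable on probe $P_5$-free graphs. Neither the partition nor a completion is needed as input.

**Theorem 2.** For all fixed $k$ and $s$, the same holds for probe $(P_4+sP_1)$-free graphs.

**Theorem 3.** $k$-Colouring is NP-complete on partitioned probe $H$-free graphs in each of these cases:

- (a) $H=P_4+P_2$ and $k\ge3$;
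- (b) $H=2P_2+P_1$ and $k\ge5$;
- (c) $H=P_3+P_2$ and $k\ge7$.

**Corollary 4.** The following hold with or without the partition.

1. For every $k\ge3$, $k$-Colouring on probe $P_t$-free graphs is polynomial-time solvable if $t\le5$ and NP-complete if $t\ge6$.
2. For every $k\ge7$, $k$-Colouring on probe $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_5$ or of some $P_4+sP_1$. Otherwise it is NP-complete.
3. For $k\in\{5,6\}$, the same classification holds for every $H\ne P_3+P_2$.

Unless P = NP, Theorem 1 does not extend to $P_6$, nor to $P_5+P_1$ for $k\geq5$. It also does not extend to lists: bipartite graphs are probe $P_5$-free, and list 3-colouring is NP-complete on them [9]. Under the Exponential Time Hypothesis, the exponent of the running time must grow with $k$ [4].

### Method and credit

The algorithm is the standard local consistency test [5], whose width for 3-colouring was studied in [6]. It reads only $G$. The partition and the completion appear only in the proof that the test is exact. The test decides colourability; it does not output a colouring.

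Separating lists by guessing a few dominating vertices comes from work on $P_5$-free graphs [2, 7]. We also adapt the standard devices of Kempe changes and of replacing modules by cliques. The gadget for Theorem 3(b) follows familiar list-colouring reductions; compare [3, 8].

### Notation

Two vertex sets are *anticomplete* if they are disjoint and have no edges between them. A vertex outside a set is *complete* to it if it is adjacent to all its vertices, and *mixed* on it if it has both a neighbour and a non-neighbour there. Connected sets are nonempty. A vertex mixed on a connected set is mixed on one of its edges. We write $N(X)$ and $N[X]$ for open and closed neighbourhoods.

## 2. Instances and strategies

An *instance* is a graph $\Gamma$ on a vertex set $V$, with integers $p(v)\ge0$ and $q(v)\in\{0,1\}$ such that $p(v)+q(v)\ge1$. Put $P=\{v:p(v)\ge1\}$ and $Q=V\setminus P$.

A *state* of $v$ is a pair $(A,B)$ of disjoint subsets of $[k]$ with $|A|=p(v)$ and $|B|=q(v)$. Colours in $A$ are *hard*, a colour in $B$ is *soft*, and the state *uses* $A\cup B$. Two states are *compatible* if every colour used by both is soft in both. A *$k$-colouring* assigns states to the vertices so that adjacent vertices have compatible states.

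Given a probe graph $G$ with completion $\Gamma$, set $(p,q)=(1,0)$ on probes and $(p,q)=(0,1)$ on non-probes. The colourings and partial colourings of this instance are exactly those of $G$.

A *strategy of width $w$* is a nonempty family of partial $k$-colourings, each defined on at most $w$ vertices, with two properties:

- it is closed under restriction;
- each member defined on fewer than $w$ vertices extends, within the family, to any further vertex.

The restrictions of a colouring form a strategy. The *consistency test* decides in time $(kn)^{O(w)}$ whether a strategy of width $w$ exists. It starts with all partial colourings on at most $w$ vertices and repeatedly deletes members that violate one of the two properties.

Fix a strategy. A state of $v$ is *possible* if it occurs in some member. The phrases "$v$ can use $\gamma$" and "$\gamma$ can be hard on $v$" refer to possible states. We use two basic operations.

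**Pinning.** To pin a member $\sigma$ defined on $d$ vertices, keep those $\tau$ on at most $w-d$ vertices for which $\sigma\cup\tau$ is a member. These form a strategy of width $w-d$ contained in the old one. Each pinned vertex now has just one possible state. Whenever a vertex has just one possible state, every possible state of a neighbour is compatible with it.

**Recolouring.** Choose, for each vertex, a map from its states to its states. If these maps send every member to a partial colouring, then the images form a strategy of the same width.

**Convention on width.** A quantity is *bounded* if it is at most a function of $k$ (in Section 4, of $k$ and $s$). Our proofs perform boundedly many successive operations. Each needs only bounded width, and turns width $w$ into width at least $\lfloor(w-c)/k\rfloor$ for a bounded $c$. None of these bounds depends on the initial width. Hence a sufficiently large bounded initial width supports the whole argument, and we do not track it explicitly.

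**Lemma 5.** Let $U,W\subseteq V$ and $\gamma\in[k]$. Suppose that every independent subset of $U$ has a subset of size at most $c$ with the same neighbours in $W$. By pinning at most $c$ vertices we can ensure the following: if $v\in W$ can use $\gamma$, then $\gamma$ cannot be hard on any neighbour of $v$ in $U$.

*Proof.* Consider the members whose domain $J\subseteq U$ has size at most $c$ and which make $\gamma$ hard on all of $J$. The empty member qualifies. Pin one for which $J$ has the most neighbours in $W$.

Suppose that now $v\in W$ can use $\gamma$ and has a neighbour $u\in U$ on which $\gamma$ can be hard. Then $v$ has no neighbour in $J$. Some member of the old strategy makes $\gamma$ hard on $J\cup\{u\}$, so this set is independent. It has more neighbours in $W$ than $J$ does. Restricting to a suitable subset of size at most $c$ contradicts our choice. ∎

## 3. Proof of Theorem 1

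The next statement shows that the consistency test of width $w(k)$, run on $G$, is exact. It therefore implies Theorem 1.

**Theorem 6.** For every $k\ge0$ there is $w(k)$ such that every instance on a $P_5$-free graph that has a strategy of width $w(k)$ with $k$ colours is $k$-colourable.

We use induction on $k$. For $k=0$ there are no states, so $w(0)=1$ works. Fix $k\ge1$, assume the theorem for fewer colours, and put $h=k+1$. Throughout this section, adjacency refers to the $P_5$-free graph $\Gamma$.

We first contract sets until $\Gamma[P]$ has no large induced matching. We then recolour until each vertex of $Q$ has one possible state, and finally read off a colouring.

**Lemma 7.**

- (a) No vertex is mixed on two anticomplete connected sets.
- (b) If a connected set $Z$ contains anticomplete connected sets $A$ and $B$, then some vertex of $Z$ is complete to $A$ or to $B$.
- (c) For every vertex $s$, the hypothesis of Lemma 5 holds with $U=N(s)$, $W=V\setminus N[s]$ and $c=2$.

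*Proof.* (a) Such a vertex is mixed on an edge in each set, which gives an induced $P_5$.

(b) Enlarge $A,B$ to a maximal pair of anticomplete connected subsets of $Z$. Some vertex of $Z\setminus A$ has a neighbour in $A$. By maximality it also has one in $B$. Now apply (a).

(c) Otherwise a minimal subset with the same neighbours in $W$ contains three vertices $u_1,u_2,u_3$ with private neighbours $v_1,v_2,v_3\in W$. If $v_1v_2$ is an edge, then $u_3su_1v_1v_2$ is an induced $P_5$. If not, then $v_1u_1su_2v_2$ is one. ∎

### 3.1 A minimal counterexample has bounded rank

Strategies restrict to induced subinstances. So suppose that our instance has a sufficiently wide strategy and is not $k$-colourable, while all its proper induced subinstances are $k$-colourable.

Then $\Gamma$ is connected. The graph $\Gamma[P]$ is $h$-colourable in the ordinary sense: colour all vertices but one, keep one hard colour at each coloured vertex of $P$, and give the omitted vertex a new colour. Moreover:

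> (1) For distinct $b,z\in Q$, some vertex of $P$ is adjacent to $b$ but not to $z$.

Otherwise we could colour the instance without $b$ and give $b$ the state of $z$.

Define the *rank* of a connected set recursively. Every connected set has rank at least $0$. It has rank at least $d+1$ if it contains two anticomplete connected sets of rank at least $d$.

**Lemma 8.** The rank of $V$ is at most a bounded number $\rho$.

*Proof.* Choose $\ell$ with $2^\ell>2h^2$. A set of rank at least $d+\ell$ contains more than $2h^2$ pairwise anticomplete connected sets of rank at least $d$.

*Step 1. Let $s$ be complete to pairwise anticomplete connected sets $Z_1,\dots,Z_m$. If for each $t$ some $a_t\in P\setminus N(s)$ is mixed on $Z_t$, then $m\le2h$.*

The $a_t$ lie outside all these sets. By Lemma 7(a) they are distinct, and each is complete or anticomplete to every set other than its own. If $m>2h$, we may assume that $a_1,a_2,a_3$ are pairwise nonadjacent. Choose an edge $x_ty_t$ in $Z_t$ with $a_t$ adjacent to $x_t$ but not to $y_t$.

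Suppose that $a_1$ is anticomplete to $Z_2$. If $a_2$ is anticomplete to $Z_1$, then $a_1x_1sx_2a_2$ is an induced $P_5$. Otherwise $y_2x_2a_2x_1a_1$ is one. By symmetry, each of $a_1,a_2,a_3$ is therefore complete to the other two sets. But then $y_1a_2y_3a_1y_2$ is an induced $P_5$.

*Step 2. If $Z$ has rank at least $d+\ell+2$, then some $a\in P$, which lies in $Z$ or is mixed on $Z$, is complete to a connected subset of $Z$ of rank at least $d$.*

By Lemma 7(b), some $z\in Z$ is complete to a connected set $Z'\subseteq Z$ of rank at least $d+\ell+1$. We may assume $z\in Q$. Take more than $2h$ pairwise anticomplete connected sets $Z_t\subseteq Z'$ of rank at least $d+1$. If one of them lies in $P$, apply Lemma 7(b) to it.

Otherwise choose $b_t\in Z_t\cap Q$. By (1), choose $a_t\in P$ adjacent to $b_t$ but not to $z$. Then $a_t\notin Z_t$. By Step 1, some $a_t$ is not mixed on $Z_t$, and so is complete to it. It is adjacent to $b_t$ but not to $z$, so it lies in $Z$ or is mixed on $Z$.

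*Step 3.* Let $R\subseteq P$ be a clique, possibly empty, whose vertices are complete to a connected set of rank at least $d+2\ell+2$. Inside that set take more than $2h^2$ pairwise anticomplete connected sets $Z_t$ of rank at least $d+\ell+2$. Let $a_t$ be given by Step 2 for $Z_t$.

No $a_t$ lies in $R$. If $a_t$ is not complete to $R$, then it lies outside $Z_t$ and is mixed on $Z_t$. By Step 1 this happens for at most $2h|R|\le2h^2$ indices. So for some $t$, the set $R\cup\{a_t\}$ is a larger clique complete to a connected set of rank at least $d$.

Since $\Gamma[P]$ has no clique of size $h+1$, the rank of $V$ is less than $(h+1)(2\ell+2)$. ∎

Call an instance *good* if $\Gamma$ is connected and $P_5$-free, $\Gamma[P]$ is $h$-colourable, and $V$ has rank at most $\rho$. It remains to colour every good instance with a sufficiently wide strategy. Minimality is not used again.

### 3.2 Contracting clean sets

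A connected set $Y\ne V$ that meets $P$ is *clean* if every vertex mixed on $Y$ lies in $Q$ and cannot use any colour that can be hard on a vertex of $Y$. Pinning preserves cleanliness. For clean $Y$ we have:

> (2) If $y\in Y$ and $u\in N(Y)$, then their states are compatible in every member defined on both.

Indeed, either $u$ is adjacent to $y$, or $u$ is mixed on $Y$ and the definition applies.

**Lemma 9.** In a good instance, any family of pairwise anticomplete clean sets can be contracted simultaneously, each to one vertex. This gives a good instance and a strategy of width $\lfloor(w-c)/k\rfloor$, where $c$ is bounded, such that:

- (i) a $k$-colouring of the new instance yields one of the old instance;
- (ii) all contracted vertices lie in the new $P$, and the new $\Gamma[P]$ arises from the old one by deleting all but one vertex of $Y\cap P$ for each contracted set $Y$;
- (iii) every new member defined only on uncontracted vertices is an old member.

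*Proof.* For $Y$ in the family, let $\chi$ be the least number of colours needed for the subinstance on $Y$. Let $\pi\ge1$ be the least number needed for $Y\cap P$ when all values of $q$ are set to $0$. One extra colour suffices for all soft colours, so $\pi\le\chi\le\pi+1$. Give the contracted vertex the values $(p,q)=(\pi,\chi-\pi)$.

No vertex of $P$ is mixed on $Y$, and the sets are pairwise anticomplete. This gives (ii). Contraction preserves connectivity and $P_5$-freeness. It cannot increase rank, because connected sets and anticomplete pairs lift to the old graph. So the new instance is good.

For (i), let the contracted vertex have state $(A,B)$. If $\chi=\pi$, colour $Y$ using the colours of $A$. Otherwise take the hard colours on $Y$ from $A$, and let every soft colour on $Y$ be the colour in $B$. In both cases these states are compatible with those of all neighbours of $Y$.

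It remains to construct the strategy. Say that a member *shows* $(A,B)$ on $Y$ if each colour of $A$ is hard on some vertex of $Y$, and the colour of $B$, if any, is used on some vertex of $Y$.

*Claim. There is a bounded $c$ such that every member on at most $w-c$ vertices extends to a member that shows on $Y$ some state of the contracted vertex.*

First extend the member to a vertex $u\in N(Y)$. Then keep extending to single vertices of $Y$ as long as this can make a new colour used on $Y$ or a new colour hard on $Y$. This takes at most $2k$ steps.

Let $A_0\subseteq C_0$ be the resulting sets of hard colours and of used colours on $Y$. The vertex $u$ uses some colour, so (2) gives $|A_0|<k$. Pinning the resulting member gives a strategy in which only colours of $A_0$ can be hard on $Y$, and only colours of $C_0$ can be used on $Y$. For large enough $c$, this strategy is wide enough for the induction hypothesis.

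Restrict it to $Y\cap P$ and forget the soft colours. Induction gives $\pi\le|A_0|$. Also $\chi\le|C_0|$. This follows by induction if $|C_0|<k$, and from $\chi\le\pi+1\le k$ otherwise. We can therefore choose $A\subseteq A_0$ of size $\pi$ and $B\subseteq C_0\setminus A$ of size $\chi-\pi$. This proves the claim.

Let the new strategy consist of those assignments $\tau$ of states to at most $\lfloor(w-c)/k\rfloor$ vertices for which some old member $\sigma$ satisfies both of the following:

- it agrees with $\tau$ on the uncontracted vertices in the domain of $\tau$;
- it shows $\tau(Y)$ on $Y$ for each contracted vertex $Y$ in that domain.

Contracted vertices are pairwise nonadjacent, so (2) implies that $\tau$ is a partial colouring. Closure under restriction and (iii) are immediate. We may restrict $\sigma$ to at most $k$ vertices for each vertex in the domain of $\tau$. Extension to an uncontracted vertex then follows from the old strategy, and extension to a contracted vertex follows from the claim. ∎

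**Lemma 10.** In a good instance, let $S$ be a set of bounded size. Let $\mathcal Y$ be a family of pairwise anticomplete connected sets, each meeting $P$ and anticomplete to $S$. Suppose that every vertex mixed on a set of $\mathcal Y$ has a neighbour in $S$. By pinning boundedly many vertices, we can make all but boundedly many sets of $\mathcal Y$ clean.

*Proof.* Let $\operatorname{sp}(u)$ be the number of sets of $\mathcal Y$ in which $u$ has a neighbour. Let $s\in S$, and let $u,u'\in N(s)$ be mixed on distinct sets $Y,Y'\in\mathcal Y$, respectively. By Lemma 7(a), $u\ne u'$, and each is complete or anticomplete to the other's set. We prove two facts.

*First, $u$ and $u'$ are adjacent.* Suppose not. Choose an edge $xy$ in $Y$ with $u$ adjacent to $x$ but not to $y$, and choose a non-neighbour $y'\in Y'$ of $u'$. If $u'$ is anticomplete to $Y$, then $yxusu'$ is an induced $P_5$. So $u'$ is complete to $Y$, and by symmetry $u$ is complete to $Y'$. Now $yu'suy'$ is an induced $P_5$.

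*Second, if $\operatorname{sp}(u)\ge\operatorname{sp}(u')$, then $u$ is complete to $Y'$.* Suppose not. Then $u$, together with all sets of $\mathcal Y$ in which it has a neighbour, forms a connected set anticomplete to $Y'$. The vertex $u'$ is adjacent to $u$, so it is complete to this set by Lemma 7(a). Thus $\operatorname{sp}(u')>\operatorname{sp}(u)$, a contradiction.

Mark $V$ if $V\in\mathcal Y$, and mark each set on which a vertex of $P$ is mixed. By the first fact, there are at most $h|S|$ sets of the latter kind.

Now process each pair $(s,\gamma)\in S\times[k]$ in turn. Call $(Y,u)$ eligible if $u\in N(s)$ is mixed on $Y\in\mathcal Y$ and $\gamma$ can currently be hard on a vertex of $Y$. If there is an eligible pair, choose one, $(Y',u')$, with $\operatorname{sp}(u')$ minimum. Pin a vertex of $Y'$ with $\gamma$ hard, and mark $Y'$. By the second fact, for every eligible $(Y,u)$ with $Y\ne Y'$, the vertex $u$ can no longer use $\gamma$.

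At the end, every unmarked set is clean. ∎

### 3.3 Removing large induced matchings

**Lemma 11.** In a good instance, boundedly many pinnings and applications of Lemma 9 ensure that every induced matching of $\Gamma[P]$ has at most $\mu$ edges, where $\mu$ is bounded.

*Proof.* Partition $P$ into independent sets $P^1,\dots,P^h$. By Lemma 9(ii), contractions only delete vertices from $\Gamma[P]$. So it suffices to bound induced matchings in each $\Gamma[P^\alpha\cup P^\beta]$ in turn.

Let $\mathcal K$ be the family of components of this bipartite graph. They are pairwise anticomplete. None contains two anticomplete edges, since Lemma 7(b) would then give a triangle. It therefore suffices to find pairwise anticomplete clean sets that contain all but boundedly many sets of $\mathcal K$, and to contract them.

Let $K\in\mathcal K$ and $K\subseteq X\subseteq V$. A set is *grown from $K$ in $X$* if it arises from $K$ by successively adding vertices of $X$, each mixed on the current set. Such sets are connected. Continuing as long as possible gives the *closure* of $K$ in $X$. This is the smallest subset of $X$ that contains $K$ and on which no vertex of $X$ is mixed.

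A connected set $C\subseteq X$ anticomplete to $K$ is either contained in the closure $M$ of $K$ or anticomplete to $M$. Otherwise some vertex of $C\setminus M$ would have a neighbour in $M$ and none in $K$, and would be mixed on $M$.

It follows that distinct inclusion-maximal closures in $X$ are anticomplete. Indeed, let $M,M'$ be such closures of $K,K'$. Since $K'\not\subseteq M$, the set $K'$ is anticomplete to $M$. Since $M\not\subseteq M'$, the set $M$ is then anticomplete to $M'$.

*Claim. Let $S$ be anticomplete to $X$. Suppose that*

- *(A) every vertex outside $X$ that is mixed on a connected subset of $X$ has a neighbour in $S$;*
- *(B) every set grown in $X$ has rank less than $d$.*

*Then, after pinning, there are pairwise anticomplete clean subsets of $X$ that contain every $K\in\mathcal K$ with $K\subseteq X$, apart from some exceptions. The numbers of pinned vertices and of exceptions are bounded in terms of $k$, $d$ and $|S|$.*

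The case $X=V$, $S=\emptyset$, $d=\rho+1$ proves the lemma.

We prove the claim by induction on $d$. If $d=0$, then $X$ contains no set of $\mathcal K$. For $d>0$, apply Lemma 10 to the maximal closures in $X$; its hypothesis holds by (A). All but boundedly many of them become clean. We treat each remaining closure $M$ in turn.

Let $r<d$ be the rank of $M$. Among the sets of rank $r$ grown in $M$, which include $M$ itself, choose $Z$ with $|N[Z]|$ minimum. Say $Z$ is grown from $K_0$. Choose $s\in K_0$ and put
$$X'=M\setminus N[K_0],\qquad S'=S\cup\{s\}.$$
Then $S'$ is anticomplete to $X'$, and every set of $\mathcal K$ in $M$ other than $K_0$ lies in $X'$.

To check (A) for $X'$ and $S'$, let $v\notin X'$ be mixed on a connected subset of $X'$. If $v\in M$, then $v\in N(K_0)$. By Lemma 7(a) it is complete to $K_0$, and so adjacent to $s$. If $v\notin M$, then it is mixed on $M$. It therefore lies outside $X$ and has a neighbour in $S$.

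To check (B), suppose that a set $Z'$ grown in $X'$ has rank $r$. The sets $Z$ and $Z'$ are not anticomplete, since $M$ has rank $r$. However, $K_0$ is anticomplete to $Z'$. Let $Z_0$ be the last set in the growth of $Z$ that is anticomplete to $Z'$, and let $z$ be the next vertex added. Then $z$ is mixed on $Z_0$ and has a neighbour in $Z'$.

For any $v\in N[Z']\setminus N[Z_0]$, the set $Z'\cup\{v\}$ is connected and anticomplete to $Z_0$. By Lemma 7(a), $z$ is complete to it. Hence $N[Z']\subseteq N[Z]$. The inclusion is strict because $N[Z']$ misses $K_0$. This contradicts the choice of $Z$.

So all sets grown in $X'$ have rank less than $r\le d-1$, and induction applies to $X'$ and $S'$. Clean sets obtained from different maximal closures are anticomplete, and they stay clean under later pinnings. This proves the claim. ∎

### 3.4 Fixing the non-probes

**Lemma 12.** Suppose that a good instance satisfies the conclusion of Lemma 11. Boundedly many pinnings, recolourings and applications of Lemma 9 ensure that every vertex of $Q$ has exactly one possible state.

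*Proof.* The *list* of $b\in Q$ is the set of colours it can use. Give singleton lists weight $0$, and give any other list $L$ weight $\sum_{\gamma\in L}2^\gamma$. Take a list of largest weight. If that weight is positive, choose colours $j<i$ in this list.

We describe a round that increases the weight of no vertex's list, and after which no list contains both $i$ and $j$. Distinct non-singleton lists have distinct weights, so each round lowers the largest weight. Hence fewer than $2^{k+1}$ rounds suffice. By Lemma 9(ii), no vertices are added to $Q$, and the bound $\mu$ persists.

*Step 1.* Start with $S=\emptyset$. Suppose there is an edge $xy$ anticomplete to $S$ and a member on $\{x,y\}$ with $i$ hard on $x$ and $j$ hard on $y$. Pin this member, add $x,y$ to $S$, and repeat. The chosen edges form an induced matching of $\Gamma[P]$, so the process stops after at most $\mu$ steps.

Put $X=V\setminus N[S]$. Every vertex of $Q\setminus X$ has lost $i$ or $j$. Also:

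> (3) In any member, at most one end of an edge inside $X$ has a hard colour in $\{i,j\}$.

> (4) If $Z$ is a component of $\Gamma[X]$ and $u\in N(Z)$ can use $i$ or $j$, then $u$ is complete to $Z$.

Property (3) follows from compatibility and the stopping condition. For (4), the vertex $u$ is adjacent to an end of a chosen edge. It is not adjacent to both ends, because it can use $i$ or $j$. So it is mixed on that edge, and Lemma 7(a) applies.

*Step 2.* For each $s\in S$, apply Lemmas 5 and 7(c) with the colour $j$. Now, if $v\in X$ can use $j$, then $j$ cannot be hard on any neighbour of $v$ outside $X$.

Consider a vertex $b$ that can use $j$ and lies in a component of $\Gamma[X]$ contained in $Q$. The colour $j$ cannot be hard on any neighbour of $b$. Recolour each such $b$ so that it always has soft colour $j$.

*Step 3.* Apply Lemma 10 to $S$ and the components of $\Gamma[X]$ that meet $P$. Contract the clean ones by Lemma 9. Boundedly many of these components remain uncontracted. Their neighbours and the vertices of $S$ are also uncontracted, so (3) and (4) still hold for them by Lemma 9(iii).

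*Step 4.* Treat each of these remaining components $Z$ in turn, using the first case that applies.

*Case 1: $i$ or $j$ can be hard on some $u\in N(Z)$.* Pin such a state of $u$. By (4), no vertex of $Z$ can now use that colour.

*Case 2: some $u\in N(Z)$ can have soft colour $i$.* Pin such a state. By (4), $i$ cannot be hard on any vertex of $Z$. Since Case 1 failed, it cannot be hard on any vertex of $N(Z)$ either. Recolour each vertex of $Z\cap Q$ so that it always has soft colour $i$.

*Case 3: otherwise.* Vertices of $N(Z)$ cannot use $i$, and can use $j$ only as a soft colour. Change every state on $Z$ by applying these two rules simultaneously:

- if exactly one of $i,j$ is hard, make that hard colour $i$;
- if $i$ is soft, replace it by soft $j$.

The result is a state. In it, $i$ is not soft, and $j$ is hard only if both $i$ and $j$ were hard before.

We check that members remain partial colourings. Consider an edge that has an end in $Z$ and lies in the domain of a member. By (3) and the case assumption, we can name its ends $u,v$ so that $u\in Z$ and $v$ has no hard colour in $\{i,j\}$. After the change, $v$ does not use $i$ and uses $j$ at most as a soft colour. So a conflict would require $j$ to be hard on $u$. But then both $i$ and $j$ were hard on $u$ before, so $v$ uses neither. The recolouring is therefore valid.

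Each recolouring in Step 4 changes only vertices of $Z$, so it does not affect the other components or their neighbours. At the end of the round, no list contains both $i$ and $j$. Lists have only shrunk, become singletons, or had $i$ replaced by $j<i$. So no weight has increased. ∎

### 3.5 Obtaining a colouring

Apply Lemmas 11 and 12. Then the hypothesis of Lemma 5 holds with $U=W=P$ and $c=h\mu$. To see this, take an independent set in $P$ and a minimal subset $J$ of it with the same neighbours in $P$. Each vertex of $J$ has a private neighbour in $P$. At least $|J|/h$ of these private neighbours are pairwise nonadjacent, and with their partners they form an induced matching. So $|J|\le h\mu$.

Apply Lemma 5 in this way for each of the $k$ colours, and give every vertex any possible state. On an edge inside $P$, no colour is hard at one end and used at the other. On an edge with an end in $Q$, the states are compatible because that end has only one possible state.

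This is a $k$-colouring. By Lemma 9(i) it yields a $k$-colouring of the original instance, a contradiction. This proves Theorems 6 and 1. ∎

## 4. Proof of Theorem 2

Let $\Gamma$ be a $(P_4+sP_1)$-free completion of $G$. Here we use ordinary colourings of $G$, that is, the instance on $G$ with $(p,q)=(1,0)$ everywhere. The letters $P$ and $Q$ again denote the probes and non-probes.

We prove the following by induction on $r\le k$. The case $Z=V(G)$, $r=k$ shows that the consistency test is exact.

> If $G[Z]$ has a sufficiently wide strategy in which at most $r$ colours are possible on $Z\cap P$, then $G[Z]$ has a colouring that gives every vertex a possible colour.

Let $A$ be the set of colours possible on $Z\cap P$. If a non-probe has a possible colour outside $A$, give it that colour and delete it. This settles $r=0$. Treating components separately, we may now assume that $\Gamma[Z]$ is connected and that all possible colours lie in $A$.

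The graph $\Gamma[Z]$ has a dominating set $D$ of size at most $s+3$. If it is $P_4$-free, it is a single vertex or a join, so two vertices suffice. Otherwise take an induced $P_4$ together with a maximal independent set among the vertices anticomplete to it. Pin a colouring of $D$.

Fix $x\in D$, and put $U=Z\cap N_\Gamma(x)$ and $W=Z\setminus N_\Gamma[x]$. We claim that the hypothesis of Lemma 5 holds in $G[Z]$ with a bounded $c$.

A minimal subset as in that hypothesis consists of vertices $u_1,\dots,u_m\in U$ with private $G$-neighbours $v_1,\dots,v_m\in W$. Keeping at least half of the pairs, we may assume that all the $u_t$ are probes or all the $v_t$ are probes. The only $\Gamma$-edges between the two sides are then the edges $u_tv_t$.

If $m$ is large, Ramsey's theorem gives $\max(s+2,k+1)$ pairs such that each side is a clique or an independent set in $\Gamma$. The side consisting of probes is independent, because the strategy excludes a $(k+1)$-clique in $G[Z]$. There are two cases.

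- The other side is a clique. Then two pairs induce a $P_4$, and $s$ further vertices of the independent side give an induced $P_4+sP_1$.
- Both sides are independent. Then $v_1u_1xu_2$ and $v_3,\dots,v_{s+2}$ induce $P_4+sP_1$.

Both are impossible, so $m$ is bounded.

Apply Lemma 5 for every $x\in D$ and every colour. Partition $Z\setminus D$ into classes according to $\Gamma$-neighbourhoods in $D$. If an edge of $G$ meets $D$ or joins different classes, its ends now have no common possible colour.

Each class is complete in $\Gamma$ to some $x\in D$. The colour of $x$ lies in $A$ and is impossible for the probes of that class. So induction colours each class. These colourings combine with the colouring of $D$. ∎

## 5. Proof of Theorem 3

The problems are in NP. None of the forbidden graphs has a universal vertex, so adding a universal probe carries hardness from $k$ to $k+1$. It suffices to treat the smallest $k$ in each case.

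Each construction has lists $L(v)\subseteq[k]$. They are enforced by a *palette*: a clique of probes $c_1,\dots,c_k$, where $c_\gamma$ is adjacent to $v$ exactly when $\gamma\notin L(v)$.

### (a) $H=P_4+P_2$ and $k=3$

We reduce from monotone Not-All-Equal 3-SAT [10]. Indices are modulo 3. The non-probes are vertices $n_1,n_2,n_3$ with $L(n_i)=\{i\}$, and sets $X_1,X_2,X_3$. Vertices of $X_i$ have list $\{i,i+1\}$, where $i$ means true and $i+1$ means false. The probes outside the palette form an independent set $A$ and have list $[3]$.

A vertex of $A$ with one neighbour in each $X_i$ can be coloured exactly when their three truth values are not all equal. Replacing its neighbour in $X_i$ by $n_i$ or $n_{i+1}$ substitutes the constant true or false. Using both constants, two vertices of $A$ force given vertices in the other two sets to have opposite truth values. Two such negations, through a new vertex of the third set, force equal truth values.

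For each variable $x$, create $x^i\in X_i$ for $i=1,2,3$, and force their truth values to be equal. For each clause $(x,y,z)$, add a vertex of $A$ adjacent to $x^1,y^2,z^3$. The graph is 3-colourable exactly when the formula has a not-all-equal assignment.

Complete the non-probes to a complete multipartite graph with parts $X_1,X_2,X_3,\{n_1\},\{n_2\},\{n_3\}$. We show that deleting the closed neighbourhood of any edge leaves a $P_4$-free graph.

If the edge has an end $n_i$, only probes remain, and the probes induce a triangle plus isolated vertices. Any other edge has an end in some $X_i$ or equals some $c_ic_{i+1}$. The remainder then lies in $X_i\cup A\cup\{c_i,c_{i+1}\}$. This set induces a star forest, since each vertex of $A$ has at most one neighbour in $X_i$. So the completion is $(P_4+P_2)$-free.

### (b) $H=2P_2+P_1$ and $k=5$

We reduce from 3-SAT. Each variable has a probe with list $\{1,2\}$, representing its truth value. Each clause has a probe with list $\{3,4,5\}$. Join every variable probe to every clause probe.

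For the $t$-th literal of a clause, add a non-probe adjacent to the probes of that clause and of the literal's variable. Its list is $\{f,t+2\}$, where $f\in\{1,2\}$ is the colour that makes the literal false. It can be coloured unless the clause has colour $t+2$ and the literal is false. So the graph is 5-colourable exactly when the formula is satisfiable.

Complete $Q$ to a clique. Let $R_1$ consist of the variable probes and $c_1,c_2$. Let $R_2$ consist of the clause probes and $c_3,c_4,c_5$. All edges between $R_1$ and $R_2$ are present. Hence the non-neighbours of any vertex lie in $R_1\cup R_2$ or in some $R_i\cup Q$. It suffices to show that these sets induce $2P_2$-free graphs.

Each $R_i$ induces a clique plus isolated vertices, so the join of $R_1$ and $R_2$ is $2P_2$-free. Of two anticomplete edges in $R_i\cup Q$, one must avoid the clique $Q$, and so joins two palette vertices of $R_i$. But such an edge dominates both $Q$ and the palette, so no edge in $R_i\cup Q$ is anticomplete to it.

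### (c) $H=P_3+P_2$ and $k=7$

SAT is NP-complete when each clause has two or three variables and each variable occurs at most three times [11]. By negating variables, assume that each occurs negatively at most once. By König's edge-colouring theorem, we can label the occurrences with $1,2,3$ in polynomial time so that labels are distinct within each clause and for each variable.

Besides the palette, for which we put $L(c_\gamma)=\{\gamma\}$, create these vertices:

- $a_C$ with list $\{1,2,3\}$, for each clause $C$;
- $d_o$ with list $\{t,t+3\}$ and $e_o$ with list $\{t+3,7\}$, for each occurrence $o$ with label $t$;
- $f_{C,t}$ with list $\{t\}$, for each label $t$ absent from $C$.

The non-probes are the vertices $e_o$ of positive occurrences. The *blocks* are:

- the pairs $\{a_C,d_o\}$ with $o$ in $C$;
- the pairs $\{a_C,f_{C,t}\}$ and $\{d_o,e_o\}$;
- for each variable, the set of the vertices $e_o$ of its occurrences.

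Two vertices are adjacent in $\Gamma$ if their lists are disjoint or they share a block. Obtain $G$ by deleting the edges between non-probes.

In a list colouring of $G$, the colour of $a_C$ is the label $t$ of an occurrence $o$ in $C$. This forces colour $t+3$ on $d_o$ and colour $7$ on $e_o$. The vertices $e_o$ of opposite occurrences of a variable are adjacent in $G$. So the selected literals are consistent, and they satisfy the formula.

Conversely, select one true occurrence in each clause and colour as just described. For each unselected occurrence $o$ with label $t$, give $d_o$ colour $t$ and $e_o$ colour $t+3$. Two selected occurrences of the same variable are both positive, so their vertices $e_o$ are nonadjacent in $G$. This gives a list colouring.

It remains to show that $\Gamma$ is $(P_3+P_2)$-free. Consider the incidence graph between the seven colours and the distinct lists. It consists of three internally disjoint paths of length five from the list $\{1,2,3\}$ to the colour $7$, with singleton lists attached as leaves. Its girth is ten.

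Adjacent vertices of $\Gamma$ have different lists. The vertices of a block pairwise share exactly one colour, which is the same throughout the block, and blocks with the same shared colour are disjoint. So the vertices whose lists contain a fixed colour induce a disjoint union of cliques.

Let $uv$ be an edge. Every vertex anticomplete to it has a list that meets both $L(u)$ and $L(v)$. If $L(u)$ and $L(v)$ share a colour, every such list contains that colour, or the incidence graph would have a 6-cycle. If they are disjoint, there is at most one such list, or there would be a cycle of length at most eight.

In both cases the lists of the vertices anticomplete to $uv$ have a common colour. These vertices therefore induce a $P_3$-free graph. ∎

## 6. Proof of Corollary 4

The hardness results of [1] for $P_6$ and $2P_3$ extend to every $k\ge3$ by adding universal probes. Together with Theorem 1, this proves part 1.

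For parts 2 and 3, the polynomial cases are Theorems 1 and 2. If $H$ is not a disjoint union of paths, then $k$-Colouring is NP-complete already on $H$-free graphs, for every $k\ge3$ [12, 13, 14]. So let $H$ be a disjoint union of paths that is not an induced subgraph of $P_5$ or of any $P_4+sP_1$.

If only one component of $H$ has an edge, then $H$ contains an induced $P_6$ or $P_5+P_1$, and the latter contains $2P_2+P_1$. Now suppose that at least two components have edges. If $H$ has a third component, or a component with at least four vertices, then it contains an induced $2P_2+P_1$. Otherwise, since $H\neq 2P_2$, it is $2P_3$ or $P_3+P_2$.

Theorem 3 and [1] cover all these graphs for $k\ge7$, and all except $P_3+P_2$ for $k\in\{5,6\}$. ∎

For $k=3$, Theorems 2 and 3(a) also settle two of the five families of graphs $H$ left open in [1], namely $P_4+sP_1$ and $P_4+P_2+sP_1$.

## References

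1. D. Paulusma, J. Rauch, E. J. van Leeuwen. Colouring probe $H$-free graphs. *STACS 2026*, LIPIcs 364, article 73. arXiv:2505.20784.
2. C. T. Hoàng, M. Kamiński, V. Lozin, J. Sawada, X. Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. *Algorithmica* 57 (2010).
3. J.-F. Couturier, P. A. Golovach, D. Kratsch, D. Paulusma. List coloring in the absence of a linear forest. *Algorithmica* 71 (2015).
4. P. Rzążewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835 (2026).
5. P. G. Kolaitis, M. Y. Vardi. A game-theoretic approach to constraint satisfaction. *AAAI 2000*.
6. A. Atserias, A. Dawar, O. Verbitsky. On the dynamic width of the 3-colorability problem. arXiv:1312.5937.
7. M. Chudnovsky, J. King, M. Pilipczuk, P. Rzążewski, S. Spirkl. Finding large $H$-colorable subgraphs in hereditary graph classes. *SIAM J. Discrete Math.* 35 (2021).
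8. S. Huang. Improved complexity results on $k$-coloring $P_t$-free graphs. *European J. Combin.* 51 (2016).
9. H. L. Bodlaender, K. Jansen, G. J. Woeginger. Scheduling with incompatible jobs. *Discrete Appl. Math.* 55 (1994).
10. T. J. Schaefer. The complexity of satisfiability problems. *STOC 1978*.
11. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8 (1984).
12. T. Emden-Weinert, S. Hougardy, B. Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. *Combin. Probab. Comput.* 7 (1998).
13. I. Holyer. The NP-completeness of edge-coloring. *SIAM J. Comput.* 10 (1981).
14. D. Leven, Z. Galil. NP completeness of finding the chromatic index of regular graphs. *J. Algorithms* 4 (1983).
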